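\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}

\title{Common subgraphs of uncountably chromatic graphs\\ with large blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every finite graph $H$ and every $q$, each graph of
uncountable chromatic number has a finite $q$-degenerate subgraph that maps
homomorphically to $H$ and maps to exactly the same graphs on at most $q$
vertices as $H$ does. Erd\H os and Hajnal asked whether any two
$\aleph_1$-chromatic graphs have a common $4$-chromatic subgraph. Our theorem
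gives a positive answer whenever one of the two graphs contains all finite
blow-ups of some $4$-chromatic graph, the other graph being arbitrary. We do
not settle the question without this assumption.
\end{abstract}

\section{Introduction}

What must two graphs of uncountable chromatic number have in common? The
finite graphs that occur in \emph{all} such graphs were determined by
Erd\H os and Hajnal.

\begin{theorem}\cite{EH66}
A finite graph is a subgraph of every uncountably chromatic graph if and only
if it is bipartite.
\end{theorem}

Two given graphs share more than that, as was shown by Erd\H os, Hajnal and
Shelah, and independently by Thomassen.

\begin{theorem}\cite{EHS,Thomassen}
Every uncountably chromatic graph contains all sufficiently long odd cycles.
\end{theorem}

So any two uncountably chromatic graphs have a common $3$-chromatic subgraph.
The next case is an old problem.

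\begin{problem}\cite{EH85}\label{problem}
Do any two graphs of chromatic number $\aleph_1$ have a common subgraph of
chromatic number $4$?
\end{problem}

The problem becomes easy if subgraphs are replaced by homomorphic preimages,
that is, if a vertex of either graph may be used repeatedly. This is the
content of a standard argument on products.

\begin{theorem}\cite{Hajnal,ElZaharSauer}\label{product}
Let $H,K$ be finite graphs such that $H\not\to K$. If
$\chi(G)>|V(K)|^{|V(H)|}$, then $G\times H\not\to K$.
\end{theorem}
\begin{proof}
A homomorphism $c\colon G\times H\to K$ assigns to every vertex $x$ of $G$
the mapping $c(x,\cdot)\colon V(H)\to V(K)$. Two adjacent vertices receive
the same mapping, and that mapping is a homomorphism $H\to K$.
\end{proof}

It is much harder to keep a large chromatic number while passing to an actual
subgraph of $G$. R\"odl~\cite{Rodl} proved that a graph of huge chromatic
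number has a triangle-free subgraph of large chromatic number, and
Steiner~\cite{Steiner} recently extended this to subgraphs without short odd
cycles. The corresponding conjecture of Erd\H os and Hajnal for girth was
disproved by Kohlmeyer and Kruer, see~\cite{NguyenWalczak}.

We show that in an uncountably chromatic graph one can prescribe any
homomorphic image of the subgraph. In terms of Problem~\ref{problem},
repeated vertices are then needed in only one of the two graphs. Call a graph
\emph{thick} if for every $k$ it contains all finite blow-ups of some finite
graph of chromatic number at least $k$.

\begin{theorem}\label{intro-thm}
Let $G$ be an uncountably chromatic graph.
\begin{enumerate}
\item[(i)] If $G'$ contains all finite blow-ups of some finite $k$-chromatic
graph, then $G$ and $G'$ have a common finite $k$-chromatic subgraph.
\item[(ii)] If $G_1,\dots,G_n$ are thick, then $G,G_1,\dots,G_n$ have a
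common subgraph of chromatic number $\aleph_0$.
\end{enumerate}
\end{theorem}

For instance, every uncountably chromatic graph shares an
$\aleph_0$-chromatic subgraph with the Specker graph and with each of its
generalizations of large odd girth. The theorem falls short of a full
solution of Problem~\ref{problem}, since some uncountably chromatic graphs
contain no nontrivial blow-up of an odd cycle.

\subsection{Outline}

Section~\ref{prelim} fixes the terminology. In Section~\ref{main} we state
and prove the main result, Theorem~\ref{main-thm}, and deduce
Theorem~\ref{intro-thm} from it. Section~\ref{examples} lists classes of thick
graphs, and Section~\ref{parameters} applies the main result to other
colouring parameters. Section~\ref{not-thick} discusses graphs that are not
thick.

\section{Preliminaries}\label{prelim}

We work in ZFC. Graphs are simple and undirected, and subgraphs need not be
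induced. We write $[t]=\{1,\dots,t\}$.

\subsection{Homomorphisms, blow-ups}

A \emph{homomorphism} $F\to H$ is a mapping of vertices that sends edges to
edges. The \emph{product} $G\times H$ has the vertex set $V(G)\times V(H)$,
with $(x,h)$ adjacent to $(x',h')$ if $xx'\in E(G)$ and $hh'\in E(H)$.

For a nonzero cardinal $t$, the \emph{blow-up} $H[t]$ is obtained by
replacing every vertex of $H$ by $t$ independent vertices and every edge by a
complete bipartite graph. If $F\to H$, then $F$ is a subgraph of
$H[|V(F)|]$.

A finite graph is \emph{$q$-degenerate} if its vertices can be ordered so that
each has at most $q$ earlier neighbours.

\subsection{Infinite graphs}

A graph is \emph{countably chromatic} if $\chi(G)\le\aleph_0$, and
\emph{uncountably chromatic} otherwise. If the vertex set of an uncountably
chromatic graph is split into countably many parts, then one of them induces
an uncountably chromatic graph. By the de Bruijn--Erd\H os theorem, a graph of
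infinite chromatic number has finite subgraphs of arbitrarily large chromatic
number.

A set $M\subseteq V(G)$ is \emph{elementary} if it induces an elementary
substructure of $G$ in the language of graphs. Thus, if a first-order formula
with parameters from $M$ is satisfied in $G$ by some tuple, then it is
satisfied in $G$ by a tuple from $M$. Every infinite set of vertices lies in
an elementary set of the same cardinality, and the union of a chain of
elementary sets is elementary~\cite{ChangKeisler}.

\section{The proof of the main theorem}\label{main}

The goal of this section is the following.

\begin{theorem}\label{main-thm}
Let $G$ be an uncountably chromatic graph, $H$ a nonempty finite graph, and
$q\ge1$. Then $G$ has a finite $q$-degenerate subgraph $F$ such that
$F\to H$ and, for every graph $K$ with at most $q$ vertices,
$$F\to K\quad\text{if and only if}\quad H\to K.$$
\end{theorem}

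The conclusion has the form of the sparse incomparability lemma of
Ne\v set\v ril and R\"odl, in the version of~\cite{NesetrilZhu}. There $F$ is
required to have large girth. Here it is required to lie in $G$.

\begin{corollary}\label{chromatic}
Let $G$ be uncountably chromatic and let $H$ be a finite graph with
$\chi(H)=k\ge2$. Then $G$ has a finite $(k-1)$-degenerate subgraph $F$ such
that $F\to H$ and $\chi(F)=k$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main-thm} with $q=k-1$, and take for $K$ the complete
graph on $q$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-thm}]
Item (i) is trivial for $k\le1$. For $k\ge2$, the graph $F$ from
Corollary~\ref{chromatic} is a subgraph of a finite blow-up of $H$, and hence
of $G'$.

For (ii), fix $k\ge2$. Choose successively finite graphs $H_1,\dots,H_n$ such
that $G_i$ contains all finite blow-ups of $H_i$. By Theorem~\ref{product},
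if their chromatic numbers grow fast enough, then
$\chi(H_1\times\dots\times H_n)\ge k$. Let $H$ be a $k$-chromatic subgraph of
this product. Corollary~\ref{chromatic} gives a finite $k$-chromatic subgraph
$F_k$ of $G$ that maps to every $H_i$, and so is a subgraph of every $G_i$.

Deleting finitely many vertices leaves $G$ uncountably chromatic and leaves
every $G_i$ thick. Hence $F_2,F_3,\dots$ can be chosen pairwise disjoint in
each of the $n+1$ graphs. Their disjoint union is the required subgraph.
\end{proof}

\subsection{Graph definitions}

The proof passes through two kinds of auxiliary graphs.

\begin{definition}
A \emph{layered graph} is a finite graph $P$ with a partition of its vertex
set into nonempty independent sets $L_1,\dots,L_n$. A vertex of $L_j$ is
\emph{earlier} than a vertex of $L_i$ if $j<i$.

A layered subgraph $P$ of $G$ is \emph{separated in $G$} if for every $i$
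there is an elementary set $M\subseteq V(G)$ that contains
$L_1\cup\dots\cup L_{i-1}$ and is disjoint from $L_i$.
\end{definition}

\begin{definition}
Let $P$ be a layered graph and $t\ge1$. The vertices of the \emph{unfolding}
$U_t(P)$ are the pairs $(x,s)$ with $x\in L_i$ and $s\in[t]^i$ for some $i$.
Two vertices $(x,s)$ and $(y,s')$ are adjacent if $xy\in E(P)$ and one of
$s,s'$ is an initial segment of the other.
\end{definition}

So the layers of $P$ are copied to the nodes of a $t$-ary tree, and every
branch carries a copy of $P$. Graphs of this kind are the usual way of turning
an on-line colouring strategy into a single graph,
see~\cite{KrawczykWalczak}.

\subsection{Proof outline}

We use three lemmas.

\begin{lemma}\label{lm-layers}
Every uncountably chromatic graph has an induced subgraph $G$ such that for
every integer $N$ there is a layered subgraph $P$, separated in $G$, with
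$\chi(P)>N$.
\end{lemma}

\begin{lemma}\label{lm-unfold}
If $P$ is separated in $G$, then $U_t(P)$ is isomorphic to a subgraph of $G$
for every $t\ge1$.
\end{lemma}

\begin{lemma}\label{lm-game}
Let $H,K$ be nonempty finite graphs with $H\not\to K$, and let $q=|V(K)|$.
Let $P$ be a layered graph with $\chi(P)>q\,|V(H)|$. Then for some $t$ the
graph $U_t(P)$ has a $q$-degenerate subgraph $F$ such that $F\to H$ and
$F\not\to K$.
\end{lemma}

Theorem~\ref{main-thm} follows quickly. Up to isomorphism, there are finitely
many nonempty graphs $K$ with at most $q$ vertices such that $H\not\to K$.
For each of them, the three lemmas give a finite $q$-degenerate subgraph
$F_K$ of $G$ with $F_K\to H$ and $F_K\not\to K$. These subgraphs can be chosen
pairwise disjoint, because $G$ stays uncountably chromatic when finitely many
vertices are deleted. Let $F$ be their union, or a single vertex if there is
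no such $K$. Then $F\to H$, so $H\to K$ implies $F\to K$. The converse holds
by the choice of the graphs $F_K$.

Lemmas~\ref{lm-layers} and~\ref{lm-unfold} use the familiar technique of
elementary chains. The new step is Lemma~\ref{lm-game}. It is an on-line
counterpart of Theorem~\ref{product} in which every vertex of $P$ is paired
with only one vertex of $H$ along each branch.

\subsection{Proof of Lemma~\ref{lm-layers}}

Let $G$ be an uncountably chromatic induced subgraph of the least possible
cardinality $\kappa$, and enumerate its vertices as $v_\xi$, $\xi<\kappa$.
Clearly $\kappa>\aleph_0$. We construct an increasing chain of elementary sets
$M_\xi$, $\xi<\kappa$. Let $M_0$ be countable, let $M_{\xi+1}$ contain
$M_\xi\cup\{v_\xi\}$, and take unions at limit ordinals. This can be done with
$|M_\xi|\le|\xi|+\aleph_0<\kappa$.

Every vertex outside $M_0$ lies in exactly one of the sets
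$D_\xi=M_{\xi+1}\setminus M_\xi$. By the minimality of $\kappa$, each $D_\xi$
splits into independent sets $D_{\xi,j}$, $j<\omega$. The countably many sets
$M_0$ and $W_j=\bigcup_\xi D_{\xi,j}$ cover $V(G)$, so some $W_j$ induces an
uncountably chromatic graph.

Choose a finite subgraph $P$ of this graph with $\chi(P)>N$. Let
$\xi_1<\dots<\xi_n$ be the ordinals $\xi$ for which $V(P)$ meets $D_\xi$, and
put $L_i=V(P)\cap D_{\xi_i}$. The set $L_i$ is independent, since it lies in
$D_{\xi_i,j}$. The elementary set $M_{\xi_i}$ contains
$L_1\cup\dots\cup L_{i-1}$ and misses $L_i$. So $P$ is separated in $G$.

\subsection{Proof of Lemma~\ref{lm-unfold}}

Let $m=|V(U_t(P))|+1$, and let $\ell_i$ be a tuple enumerating $L_i$. We
define first-order formulas $\varphi_i(a_1,\dots,a_i)$ for $i=n,\dots,0$,
where $a_j$ is a tuple of variables of length $|L_j|$.
\begin{itemize}
\item $\varphi_n(a_1,\dots,a_n)$ says that sending each $\ell_j$ to $a_j$
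defines an injective homomorphism from $P$.
\item $\varphi_{i-1}(a_1,\dots,a_{i-1})$ says that there are $m$ pairwise
disjoint tuples $b$ such that $\varphi_i(a_1,\dots,a_{i-1},b)$.
\end{itemize}

We claim that $\varphi_i(\ell_1,\dots,\ell_i)$ holds in $G$ for every $i$.
This is clear for $i=n$. Assume it for some $i\ge1$, and let $M$ be an
elementary set that contains the layers before $L_i$ and misses $L_i$. Suppose
that pairwise disjoint tuples $b_1,\dots,b_r$ from $M$ satisfy
$\varphi_i(\ell_1,\dots,\ell_{i-1},\cdot)$, where $r\ge0$. The tuple $\ell_i$
satisfies the same formula and is disjoint from all of them. Every parameter
of this statement lies in $M$, so some tuple $b_{r+1}$ from $M$ has both
properties. After $m$ steps we get
$\varphi_{i-1}(\ell_1,\dots,\ell_{i-1})$, which proves the claim.

In particular, $\varphi_0$ holds. Go through the sequences $s\in[t]^i$,
$1\le i\le n$, in the order of increasing length, and write $s|j$ for the
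initial segment of length $j$. For each $s$, choose a tuple $b_s$ that is
disjoint from all tuples chosen before and satisfies
$$\varphi_i(b_{s|1},\dots,b_{s|i-1},b_s).$$
This is possible because $\varphi_{i-1}(b_{s|1},\dots,b_{s|i-1})$ provides $m$
pairwise disjoint candidates, while fewer than $m$ vertices have been used.

Send $(x,s)$, where $x\in L_i$, to the entry of $b_s$ in the position that $x$
has in $\ell_i$. The tuples along any branch satisfy $\varphi_n$, so this
mapping preserves edges and is injective on each copy of a layer. Different
copies have disjoint images. Hence the mapping embeds $U_t(P)$ into $G$.

\subsection{Proof of Lemma~\ref{lm-game}}

We call the vertices of $H$ \emph{labels} and the vertices of $K$
\emph{colours}.

\paragraph{The graph $F$.}
A \emph{history} of length $i$ is a sequence of $i$ moves. The $j$-th
\emph{move} gives every $x\in L_j$ a label $\lambda(x)$ and a set $S(x)$. The
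set $S(x)$ must consist of at most $q$ earlier neighbours $y$ of $x$ in $P$,
each with $\lambda(y)\lambda(x)\in E(H)$. The sets may be empty, so every
history of length less than $n$ can be extended.

The vertices of $F$ are the pairs $(x,\sigma)$, where $\sigma$ is a history of
length $i$ and $x\in L_i$. We join $(x,\sigma)$ to $(y,\sigma|j)$ whenever
$y\in L_j$ belongs to the set $S(x)$ given by $\sigma$.

If $t$ bounds the number of possible moves at each step, then numbering the
moves makes $F$ a subgraph of $U_t(P)$. Ordering the vertices by layers shows
that $F$ is $q$-degenerate. Sending $(x,\sigma)$ to the label of $x$ in
$\sigma$ is a homomorphism $F\to H$.

It remains to show that $F\not\to K$. Suppose that $c\colon F\to K$ is a
homomorphism. We construct a single history of length $n$, one move at a
time. Once the move for the layer of $y$ has been made, $\lambda(y)$ denotes
the label of $y$, and $\gamma(y)$ denotes the value of $c$ on the copy of $y$
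in this history.

\paragraph{Available colours.}
Suppose that the first $i-1$ moves have been made, and form a history
$\sigma$. For $x\in L_i$ and a label $h$, consider the earlier neighbours $y$
of $x$ with $\lambda(y)h\in E(H)$. Choose one of them for each value that
$\gamma$ takes on them, and let $S_h(x)$ be the set of chosen vertices. Then
$|S_h(x)|\le q$.

Every mapping $\mu\colon L_i\to V(H)$ now determines a move, which gives $x$
the label $\mu(x)$ and the set $S_{\mu(x)}(x)$. Let $\sigma\mu$ be the history
$\sigma$ extended by this move. Define the nonempty set of colours
$$A_x(h)=\{\,c(x,\sigma\mu) : \mu\colon L_i\to V(H),\ \mu(x)=h\,\}.$$
By the choice of $S_h(x)$, and since $c$ is a homomorphism, we have the
following.
\begin{quote}
$(*)$\quad If $y$ is an earlier neighbour of $x$ and $\lambda(y)h\in E(H)$,
then $\gamma(y)$ is adjacent in $K$ to every colour in $A_x(h)$.
\end{quote}

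\paragraph{The next move.}
Say that a colour $a\in A_x(h)$ is \emph{safe for $(x,h)$} if it is adjacent
in $K$ to every colour in $A_x(h')$, for every neighbour $h'$ of $h$ in $H$.

Fix $x\in L_i$. If for every label $h$ there were a colour $g(h)$ safe for
$(x,h)$, then $g$ would be a homomorphism $H\to K$. So there is a label $h_x$
such that no colour in $A_x(h_x)$ is safe for $(x,h_x)$.

As the $i$-th move we take the one determined by the mapping $x\mapsto h_x$.
Then $\lambda(x)=h_x$ and $\gamma(x)\in A_x(h_x)$ for all $x\in L_i$ at once.
Consequently, every $x\in L_i$ has the following property.
\begin{quote}
$(**)$\quad There are a neighbour $h'$ of $\lambda(x)$ in $H$ and a colour
$a\in A_x(h')$ that is not adjacent to $\gamma(x)$ in $K$.
\end{quote}

\paragraph{The contradiction.}
After $n$ moves, the mapping $x\mapsto(\lambda(x),\gamma(x))$ is defined on
all of $P$ and takes at most $q\,|V(H)|<\chi(P)$ values. So it agrees on two
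adjacent vertices $y$ and $x$. The layers are independent, so we may assume
that $y$ is earlier than $x$.

Take $h'$ and $a$ from $(**)$ for the vertex $x$. The label $h'$ is adjacent
to $\lambda(x)=\lambda(y)$. By $(*)$, the colour $a$ is adjacent to
$\gamma(y)=\gamma(x)$, contrary to $(**)$. This proves the lemma.

\section{Example thick classes}\label{examples}

In the first two examples, the graph contains all finite blow-ups of each of
its finite subgraphs. It is therefore thick as soon as its chromatic number is
infinite.

Fix a way of interleaving two disjoint increasing $r$-tuples. The
corresponding \emph{disjoint type graph} on an infinite ordinal $\kappa$ has
as vertices the increasing $r$-tuples from $\kappa$. Two tuples are adjacent
if they are disjoint and, taken in one of the two orders, interleave in the
given way. The Specker graph is the disjoint type graph on $\omega_1$ with the
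pattern
$$x_1<x_2<y_1<x_3<y_2<y_3.$$
It has chromatic number $\aleph_1$~\cite{ErdosRado}. Longer patterns give
$\aleph_1$-chromatic graphs of arbitrarily large odd girth~\cite{EH66}.

\begin{proposition}
A disjoint type graph of infinite chromatic number is thick.
\end{proposition}
\begin{proof}
Let $H$ be a finite subgraph. After an order-preserving renaming, all entries
of its vertices are natural numbers. For $0\le i<t$, send the $i$-th copy of
$(x_1,\dots,x_r)$ to $(tx_1+i,\dots,tx_r+i)$. This mapping is injective.
Adjacent vertices of $H$ have no entry in common, so their copies interleave
in the same way as they do. Hence $H[t]$ is a subgraph.
\end{proof}

\begin{proposition}
Let $X$ be a Hausdorff space without isolated points. A graph on $X$ whose
edge relation is open in $X\times X$ and whose chromatic number is infinite is
thick.
\end{proposition}
\begin{proof}
The vertices of a finite subgraph $H$ have pairwise disjoint open
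neighbourhoods that are completely joined along the edges of $H$. Each of
these neighbourhoods is infinite.
\end{proof}

Let $f_G(k)$ be the least order of a subgraph of $G$ with chromatic number at
least $k$. Komj\'ath and Shelah~\cite{KomjathShelah} showed that,
consistently, $f_G$ can grow arbitrarily fast for $\aleph_1$-chromatic graphs,
and Lambie-Hanson~\cite{LambieHanson} proved this in ZFC. Thickness places no
restriction on this growth.

\begin{proposition}
If $G$ has infinite chromatic number, then $G'=G[\aleph_0]$ is thick,
$\chi(G')=\chi(G)$, and $f_{G'}=f_G$.
\end{proposition}
\begin{proof}
Thickness is clear. The graph $G$ is a subgraph of $G'$. The projection
$G'\to G$ maps each subgraph onto a subgraph with no more vertices and no
smaller chromatic number.
\end{proof}

In particular, a negative answer to Problem~\ref{problem} cannot follow from
the growth of $f_{G_1}$ and $f_{G_2}$ alone. It also cannot follow from
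combining arbitrary properties of $G_1$ with properties of $G_2$ that are
preserved by blow-ups.

\section{Other colouring parameters}\label{parameters}

Different choices of $H$ in Theorem~\ref{main-thm} give the following.\begin{corollary}
Let $G$ be uncountably chromatic, let $k,g\ge3$, and let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] $G$ has a finite $k$-chromatic subgraph that maps homomorphically
to a graph of girth greater than $g$.
\item[(ii)] $G$ has a finite $k$-chromatic subgraph of fractional chromatic
number less than $2+\varepsilon$.
\item[(iii)] The circular chromatic numbers of the finite subgraphs of $G$
are dense in the interval $[2,\infty)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Corollary~\ref{chromatic} to a $k$-chromatic graph of girth
greater than $g$, which exists by~\cite{Erdos59}.

For (ii), apply it to the Kneser graph of $r$-subsets of $[2r+k-2]$, for large
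$r$. This graph is $k$-chromatic~\cite{Lovasz} and has fractional chromatic
number $2+(k-2)/r$.

For (iii), let $2\le\alpha<\beta$ be rational, and let $K$ and $H$ be the
circular cliques of circular chromatic numbers $\alpha$ and $\beta$,
see~\cite{Zhu}. Then $H\not\to K$. Theorem~\ref{main-thm} gives a subgraph $F$
with $F\to H$ and $F\not\to K$, that is, $\alpha<\chi_c(F)\le\beta$.
\end{proof}

Item (i) says that, for uncountably chromatic graphs, the girth conjecture of
Erd\H os and Hajnal is true up to a homomorphism. For these graphs it
strengthens the odd girth theorem of~\cite{Steiner}.

\section{Without thickness}\label{not-thick}

Problem~\ref{problem} remains unresolved here when neither graph contains all
finite blow-ups of a $4$-chromatic graph. We recall that such graphs exist,
and then weaken the assumption slightly.

\subsection{A counter-example}

The \emph{shift graph} on an ordinal $\kappa$ has as vertices the pairs
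$(\alpha,\beta)$ with $\alpha<\beta<\kappa$, and $(\alpha,\beta)$ is adjacent
to $(\beta,\delta)$. It is uncountably chromatic for cardinals
$\kappa>2^{\aleph_0}$.

\begin{example}
A shift graph does not contain $C[2]$ for any odd cycle $C$.
\end{example}
\begin{proof}
Direct each edge from $(\alpha,\beta)$ to $(\beta,\delta)$. Vertices with a
common in-neighbour have the same first entry, and vertices with a common
out-neighbour have the same second entry. The first entry increases along
arcs. Hence a $4$-cycle cannot contain a directed path with three arcs, and it
cannot consist of two directed paths with two arcs each. So the directions
alternate around every $4$-cycle.

In a copy of $C[2]$, the four arcs that replace an edge of $C$ therefore all
point the same way. This defines an orientation of $C$. Since $C$ is odd, one
of its vertices has both an incoming and an outgoing arc. The two copies of
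that vertex agree in both entries, a contradiction.
\end{proof}

\subsection{A partial positive result}

The subgraph in Corollary~\ref{chromatic} is degenerate, so it is enough that
small sets of vertices have common neighbours.

\begin{proposition}
Let $H$ be a finite graph with $\chi(H)=k\ge2$. Suppose that $G'$ has infinite
sets of vertices $V_h$, $h\in V(H)$, with the following property: for every
$h$, any $k-1$ or fewer vertices of $\bigcup_{hh'\in E(H)}V_{h'}$ have
infinitely many common neighbours in $V_h$. Then $G'$ shares a $k$-chromatic
subgraph with every uncountably chromatic graph.
\end{proposition}
\begin{proof}
Take $F$ and a homomorphism $\lambda\colon F\to H$ from
Corollary~\ref{chromatic}. Embed the vertices of $F$ one at a time, in an
order in which each has at most $k-1$ earlier neighbours. Send $v$ to an
unused vertex of $V_{\lambda(v)}$ that is adjacent to the images of these
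neighbours.
\end{proof}

The simplest case of Problem~\ref{problem} that these results leave untouched
seems to be the following.

\begin{question}
Does every uncountably chromatic graph have a $4$-chromatic subgraph that is
also a subgraph of the shift graph on $\omega$?
\end{question}

\end{document}
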